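\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\renewcommand{\bar}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Zero entropy and dominance]{Zero entropy actions can be dominant, but not for amenable or free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

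\begin{document}

\begin{abstract}
An action is called \emph{dominant} when its generic extension is a copy of the action itself. Lott proved that free ergodic zero entropy actions of amenable groups are not dominant. We show that if $X$ is any zero entropy action of an infinite amenable group and $Z$ is any action, then a generic extension of $X$ is conditionally independent of $Z$ given $X$ in every joining. The same holds, with no assumption on entropy, for non-abelian free groups, hyperbolic surface groups and many other groups acting on trees. For every non-amenable group, a free ergodic dominant action must have zero Rokhlin entropy. Such actions exist for some groups, including $\Z \times \SL_3(\Z)$, so Lott's theorem does not extend to all countable groups.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Definitions and results}
Throughout, $G$ is a countable group, and an {\bf action} is a measure preserving action on a standard probability space. Given an action $(X,\mu,T)$, each cocycle $\alpha$ with values in the automorphism group of $I=[0,1]$ defines an extension $T_\alpha$ on $X \times I$. The cocycles form a Polish space (see section \ref{sec: Cocycles}), and a statement holds for a {\bf generic extension} if it holds for a comeager set of cocycles. Following \cite{AGTW}, we call $X$ {\bf dominant} if a generic $T_\alpha$ is isomorphic to $T$. For free ergodic actions of an infinite amenable group, the following is known.
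\begin{enumerate}
\item Positive entropy implies dominance. This is due to Austin, Glasner, Thouvenot and Weiss \cite{AGTW}, building on \cite{GTW}.
\item Zero entropy implies non-dominance. This was proved for $\Z$ in \cite{AGTW}, again for $\Z$ by Ryzhikov \cite{Ryz}, and in general by Lott \cite{Lott}.
\end{enumerate}
The proofs of (2) find a partition of the extension whose slow entropy or sequence entropy exceeds that of every partition of the base. Our first theorem controls all the joinings of the extension with an arbitrary given action, and it applies to many non-amenable groups.

Say that an extension $Y \to X$ is {\bf disjoint from $Z$ modulo $X$} if, in every joining of $Y$ with $Z$, the systems $Y$ and $Z$ are conditionally independent given $X$. Let $\sC$ be the class of countable groups that act on a simplicial tree in such a way that
\begin{itemize}
\item there are two hyperbolic elements whose axes have bounded (possibly empty) intersection, and
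\item one of these axes contains a finite segment whose pointwise stabilizer is trivial.
\end{itemize}
By Bass--Serre theory, $\sC$ contains every free product $A*B$ with $|A| \geq 2$ and $|B| \geq 3$, and every amalgam $A *_C B$ in which $C$ is a nontrivial proper subgroup of both factors and is malnormal in $A$. So it contains the non-abelian free groups and the closed orientable surface groups of genus at least two. Conditions of this kind are studied in \cite{MO}.

\begin{thm} \label{thm: Disjoint}
Let $X$ be an action of $G$, not necessarily free or ergodic. Assume that either
\begin{enumerate}[label=(\alph*)]
\item $G$ is infinite and amenable and $X$ has zero entropy, or
\item $G \in \sC$.
\end{enumerate}
Then for every action $Z$ of $G$, a generic extension of $X$ is disjoint from $Z$ modulo $X$. In case (b), moreover, for every unitary representation $\rho$ of $G$ on a separable Hilbert space, the Koopman representation of a generic extension on $L^2(X\times I) \ominus L^2(X)$ is disjoint from $\rho$.
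\end{thm}

\begin{cor} \label{cor: Factors}
Assume (a) or (b), and fix an action $Z$. For generic $\alpha$, every factor of $T_\alpha$ that is isomorphic to a factor of $Z$ is contained in $X$. In particular, every isomorphism class of extensions is meager, and $X$ is not dominant.
\end{cor}

By result (1), the entropy hypothesis in (a) is necessary for free ergodic actions. Case (b) shows that a generic extension of a Bernoulli shift of a non-abelian free group is not a factor of any Bernoulli shift. For $\Z$, a generic extension of a finite entropy Bernoulli shift is again Bernoulli \cite{GTW}.

One would like to remove the hypothesis on the group altogether. The {\bf Rokhlin entropy} of an ergodic action is the infimum of the Shannon entropies of its countable generating partitions. It agrees with the usual entropy for free ergodic actions of amenable groups \cite{STD}. In positive entropy there is a complete answer: together with (1), the next theorem says that a free ergodic action of an infinite group with positive Rokhlin entropy is dominant exactly when the group is amenable.

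\begin{thm} \label{thm: Positive}
If $G$ is not amenable, then every free ergodic dominant action of $G$ has zero Rokhlin entropy.
\end{thm}

Results (2), Theorem \ref{thm: Disjoint} and Theorem \ref{thm: Positive} suggest that a free ergodic action of zero entropy is never dominant, whatever the group. This is false. For a normal subgroup $N$ of $G$, write $\bar{G} = G/N$, and write $\bar{X}$ for the action of $\bar{G}$ on the space of $N$-ergodic components of $X$.

\begin{thm} \label{thm: Kazhdan}
Let $N$ be a normal subgroup of $G$ with Kazhdan's property (T).
\begin{enumerate}[label=(\roman*)]
\item If $X$ is a dominant action of $G$, then $\bar{X}$ is a dominant action of $\bar{G}$.
\item If $\bar{G}$ is infinite and amenable, then $G$ has a free ergodic dominant action. If $N$ is also infinite, this action has zero Rokhlin entropy.
\end{enumerate}
\end{thm}

So $\Z \times \SL_3(\Z)$ has a free ergodic dominant action of zero entropy. So do some hyperbolic groups, since there is a hyperbolic group with a normal Kazhdan subgroup and quotient $\Z^2$ \cite{BO}. In the other direction, part (i) and Corollary \ref{cor: Factors} extend (2) as follows.

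\begin{cor}
Let $N$ be a normal subgroup of $G$ with property (T), and let $X$ be an action of $G$. If $\bar{G}$ is infinite and amenable and $\bar{X}$ has zero entropy, or if $\bar{G} \in \sC$, then $X$ is not dominant. For example, $\SL_2(\Z)$ and $\mathbb{F}_2 \times \SL_3(\Z)$ have no dominant actions.
\end{cor}

We do not classify the groups that have dominant actions. For instance, we do not know whether $\mathbb{F}_2 \times \mathbb{F}_2$ has one.

Several ingredients come from earlier work. When $X$ is a point, Theorem \ref{thm: Disjoint}(a) is the generic disjointness theorem that goes back to del Junco \cite{dJ}. See \cite{FW, GW} for amenable groups, and \cite{KLP} for related results on unitary representations. Perturbing a cocycle by making the fibers independent on the cells of a partition of each orbit is the method of \cite{AGTW, Lott}, and for free ergodic actions of amenable groups that method also shows that isomorphism classes are meager. Theorem \ref{thm: Positive} is a relative form of Bowen's theorem that zero entropy is generic, and rests on his construction of zero entropy extensions \cite{Bow}. The actions in Theorem \ref{thm: Kazhdan}(ii) are modeled on existentially closed actions, which Goldbring, Seward and Tucker-Drob \cite{GST} relate to the density of coboundaries with values in finite symmetric groups.

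\subsection{Outline}
Section \ref{sec: Cocycles} reduces Theorem \ref{thm: Disjoint} to finding, near any cocycle, many perturbations that are almost uncorrelated with each other in every joining. In section \ref{sec: Amenable} we find them for amenable groups, using widely separated scales of entropy. In section \ref{sec: Trees} we find them for groups in $\sC$, by showing that the value of a cocycle at one long group element can be prescribed almost freely. Sections \ref{sec: Positive} and \ref{sec: Kazhdan} prove Theorems \ref{thm: Positive} and \ref{thm: Kazhdan}.

\section{Cocycles and models} \label{sec: Cocycles}

Let $m$ be Lebesgue measure on $I$. Give $\aut(I,m)$ the weak topology and a compatible metric $d_A \leq 1$. The measurable maps $X \to \aut(I,m)$, modulo null sets, form a Polish group $\cG(X)$ under pointwise composition, with the metric $\dist(u,v) = \int d_A(u(x),v(x))\,d\mu(x)$. A {\bf cocycle} is a family $(\alpha_g)_{g \in G}$ in $\cG(X)$ with $\alpha_{g'g}(x) = \alpha_{g'}(T^g x)\alpha_g(x)$. It defines the action
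\[
T_\alpha^g(x,t) \ = \ (T^g x, \alpha_g(x)t).
\]
The set $\Co(X)$ of cocycles is closed in $\cG(X)^G$, hence Polish. This is the topology used in \cite{AGTW, Lott}. It is also the weakest one that makes $\alpha \mapsto f \circ T_\alpha^g \in L^2(X \times I)$ continuous for all $g \in G$ and all bounded $f$; see \cite{Kec} for background. Put
\[
\cH_0 \ = \ L^2(X \times I) \ominus L^2(X) \ = \ \Big\{ f : \int f(x,t)\,dm(t) = 0 \text{ for a.e. } x \Big\}.
\]

It is convenient to build perturbations of a cocycle on larger spaces, where extra randomness is available.

\begin{defn}
A {\bf model} is an action $(Y,\nu,S)$ with a map $\Theta = (p,\theta) : Y \to X \times I$ such that $p$ is a factor map and $\Theta_*\nu = \mu \times m$. For finite $F \subseteq G$ and $\eta \geq 0$, it is an {\bf $(F,\eta)$-model of $\alpha$} if
\[
\nu\{ y : \theta(S^g y) \neq \alpha_g(p(y))\theta(y) \} \ \leq \ \eta \qquad \text{for all } g \in F.
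\]
\end{defn}

\begin{lem} \label{lem: Realize}
For each model there are cocycles $\alpha^{(k)}$ and isomorphisms $\Psi_k$ from $(Y \times I, S \times \id)$ to $T_{\alpha^{(k)}}$ with the following properties.
\begin{enumerate}
\item For every $f \in L^2(X \times I)$, we have $f \circ \Psi_k \to f \circ \Theta$ in $L^2(Y \times I)$.
\item For every cocycle $\alpha$ and neighborhood $\mathcal{V}$ of $\alpha$, there are $F$ and $\eta>0$, not depending on the model, such that if the model is an $(F,\eta)$-model of $\alpha$, then $\alpha^{(k)} \in \mathcal{V}$ for all large $k$.
\end{enumerate}
In particular, if $\Theta$ is a factor map onto $T_\alpha$, then $\alpha^{(k)} \to \alpha$.
\end{lem}
\begin{proof}
The map $(y,r) \mapsto \Theta(y)$ on $Y \times I$ has non-atomic fibers. By Rokhlin's theorem, there is $\theta' : Y \times I \to I$ such that $(p,\theta,\theta')$ is an isomorphism of measure spaces onto $X \times I \times I$. Let $\kappa_k : I^2 \to I$ be an isomorphism of measure spaces that takes $J \times I$ onto $J$ for each dyadic interval $J$ of length $2^{-k}$, and put $\Psi_k = (p, \kappa_k(\theta,\theta'))$. Conjugating $S \times \id$ by $\Psi_k$ gives an action on $X \times I$ that covers $T$, so it equals $T_{\alpha^{(k)}}$ for some cocycle $\alpha^{(k)}$.

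If $f(x,t)$ depends only on $x$ and finitely many binary digits of $t$, then $f \circ \Psi_k = f \circ \Theta$ for large $k$. Such functions are dense, which gives (1). For bounded $f$ and $g \in F$, it follows that
\[
\big\| f \circ T^g_{\alpha^{(k)}} - f \circ T_\alpha^g \big\|_2 \ \to \ \big\| f \circ \Theta \circ S^g - f \circ T_\alpha^g \circ \Theta \big\|_2 \ \leq \ 2\|f\|_\infty \sqrt{\eta},
\]
which gives (2).
\end{proof}

We treat the two conclusions of Theorem \ref{thm: Disjoint} together. Fix a unitary representation $\rho$ on a separable Hilbert space $\cH$. For an action $Y$, define the {\bf admissible} operators $W : L^2(Y) \to \cH$ in one of two ways.
\begin{enumerate}
\item[(J)] $\rho$ is the Koopman representation of an action $Z$, and the admissible operators are the Markov intertwiners. These correspond to joinings $\lambda$ of $Y$ and $Z$ by $\ip{Wf}{\zeta} = \int f \bar{\zeta}\,d\lambda$.
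\item[(S)] $\rho$ is arbitrary, and the admissible operators are all intertwiners of norm at most $1$.
\end{enumerate}
In both settings we want every admissible operator for a generic $T_\alpha$ to vanish on $\cH_0$. In setting (J), this says that $\mathbb{E}_\lambda[\zeta \mid X \times I]$ is always $X$-measurable, which is disjointness from $Z$ modulo $X$. In setting (S), it is disjointness of representations. The conclusion for (S) implies the one for (J).

\begin{proof}[Proof that Theorem \ref{thm: Disjoint} implies Corollary \ref{cor: Factors}]
Let $\mathcal{A}$ be a factor of $T_\alpha$ that is isomorphic to a factor of $Z$. Conditional expectation onto $\mathcal{A}$, followed by the isomorphism, is a Markov intertwiner. It vanishes on $\cH_0$, so $L^2(\mathcal{A}) \subseteq L^2(X)$. Since $\cH_0 \neq 0$, this rules out $T_\alpha \cong Z$.
\end{proof}

For $f \in L^2(Y)$ and a unit vector $\zeta \in \cH$, let
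\[
c(Y,f,\zeta) \ = \ \sup \{ |\ip{Wf}{\zeta}| : W \text{ admissible} \}.
\]
This is $1$-Lipschitz in $f$, and it does not increase when $Y$ is replaced by an extension.

\begin{prop} \label{prop: Criterion}
Let $\mathcal{F} \subseteq \cH_0$ span a dense subspace of $\cH_0$. Suppose that for all $f \in \mathcal{F}$, unit vectors $\zeta$, cocycles $\alpha$, finite sets $F$ and $\eta,\epsilon>0$, there is an $(F,\eta)$-model of $\alpha$ with $c(Y, f \circ \Theta, \zeta) < \epsilon$. Then for generic $\alpha$, every admissible operator for $T_\alpha$ vanishes on $\cH_0$.
\end{prop}
\begin{proof}
By separability, it is enough to show that each set $\{\alpha : c(T_\alpha,f,\zeta) < \epsilon\}$ is open and dense. Suppose that $\alpha_k \to \alpha$ and that $W_k$ is admissible for $T_{\alpha_k}$. The Koopman operators converge strongly, so every weak operator limit point of $(W_k)$ is admissible for $T_\alpha$. Hence $c(T_\alpha,f,\zeta)$ is upper semicontinuous in $\alpha$, and the set is open. For the cocycles of Lemma \ref{lem: Realize},
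\[
c(T_{\alpha^{(k)}},f,\zeta) \ = \ c(Y \times I, f \circ \Psi_k, \zeta) \ \leq \ c(Y, f\circ\Theta, \zeta) + \|f \circ \Psi_k - f \circ \Theta\|_2,
\]
so the hypothesis and that lemma give density.
\end{proof}

The next lemma lets us check this hypothesis without knowing anything about $Z$ or $\rho$.

\begin{lem} \label{lem: Bessel}
Let $f_j \in L^2(Y_j)$ with $\|f_j\|_2 \leq 1$ for $1 \leq j \leq M$. Suppose that $|\ip{W_if_i}{W_jf_j}| \leq 1/M$ whenever $i \neq j$ and $W_i, W_j$ are admissible. Then $\min_j c(Y_j,f_j,\zeta) \leq \sqrt{2/M}$ for every unit vector $\zeta$.
\end{lem}
\begin{proof}
Given admissible $W_1,\dots,W_M$, there are scalars $a_j$ of modulus one such that
\[
\sum_j |\ip{W_jf_j}{\zeta}| \ = \ \Big\langle \sum_j a_jW_jf_j, \zeta \Big\rangle \ \leq \ \Big\| \sum_j a_j W_jf_j \Big\| \ \leq \ \sqrt{2M}.
\]
Taking suprema gives $\sum_j c(Y_j,f_j,\zeta) \leq \sqrt{2M}$.
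\end{proof}

\section{Proof of Theorem \ref{thm: Disjoint} for amenable groups} \label{sec: Amenable}

\subsection{Setup}
In this section $G$ is infinite and amenable. For a finite-valued function or finite partition $P$ on an action $(Y,\nu,S)$ and a finite set $D \subseteq G$, let $P_D = (P \circ S^g)_{g \in D}$. The entropy of the process is
\begin{equation} \label{eq: Infimum}
h(P) \ = \ \lim_{n \to \infty} \frac{H(P_{F_n})}{|F_n|} \ = \ \inf_{D} \frac{H(P_D)}{|D|},
\end{equation}
where $(F_n)$ is a F\o lner sequence and the infimum is over all nonempty finite sets \cite{DFR}. The first formula shows that $h(P \vee P') \leq h(P)+h(P')$.

\begin{defn}
An {\bf $(F,\eta)$-centering} of an action $(X_*,\mu_*,T)$ is a measurable map $\gamma : X_* \to G$ with finite range such that, outside a set of measure at most $\eta$,
\[
\gamma(T^g x)\,g \ = \ \gamma(x) \qquad \text{for all } g \in F.
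\]
\end{defn}

\begin{lem} \label{lem: Centering}
A free action of an amenable group has an $(F,\eta)$-centering for every finite $F$ and every $\eta>0$.
\end{lem}
\begin{proof}
The orbit relation is hyperfinite \cite{CFW}. So it has a measurable subrelation with finite classes such that, outside a set of measure $\eta/2$, the class of $x$ contains $T^g x$ for all $g \in F$. Select one point from each class measurably, and define $\gamma(x)$ so that $T^{\gamma(x)}x$ is the selected point in the class of $x$. Freeness gives the required identity outside the exceptional set. To make the range finite, redefine $\gamma$ to be the identity element on a set of measure less than $\eta/(2|F|+2)$.
\end{proof}

Assume that $X$ has zero entropy. We verify the hypothesis of Proposition \ref{prop: Criterion} in setting (J), where $\mathcal{F}$ consists of the real $f \in \cH_0$ with $|f| \leq 1$. Fix $f$, $\zeta$, $\alpha$, $F$, $\eta$ and $\epsilon$.

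\subsection{Construction of the models}
The group $G$ has a free action $X_*$ of zero entropy \cite{DHZ}. Let $X' = X \times X_*$, with points $x'=(x,x_*)$, and let $Y = X' \times I^G$ with the product measure $\nu$. The action $S$ on $Y$ is diagonal, and on $I^G$ it is the shift $(S^g\omega)_{g'} = \omega_{g'g}$.

Fix an $(F,\eta/2)$-centering $\gamma_0$ of $X_*$ and put $u(x') = \alpha_{\gamma_0(x_*)}(x)^{-1}$. By the cocycle identity, outside a set of measure $\eta/2$ we have
\begin{equation} \label{eq: AlmostCoboundary}
u(T^g x') \ = \ \alpha_g(x)u(x') \qquad \text{for all } g \in F.
\end{equation}
For any $(F,\eta/2)$-centering $\gamma$ of $X_*$, define
\[
\tau_\gamma(x',\omega) \ = \ \omega_{\gamma(x_*)}, \qquad \Theta_\gamma(x',\omega) \ = \ \big(x, \, u(x')\tau_\gamma(x',\omega)\big).
\]
Given $x'$, the variable $\tau_\gamma$ is uniform on $I$. Also
\begin{equation} \label{eq: Tau}
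\tau_\gamma(S^g(x',\omega)) \ = \ \omega_{\gamma(T^gx_*)g},
\end{equation}
so outside a set of measure $\eta/2$ we have $\tau_\gamma \circ S^g = \tau_\gamma$ for all $g \in F$. With \eqref{eq: AlmostCoboundary}, this shows that $(Y,\Theta_\gamma)$ is an $(F,\eta)$-model of $\alpha$.

Choose a finite partition $P$ of $X'$, the product of partitions of $X$ and $X_*$, and a finite partition $Q$ of $I$, so that the function $(x',t) \mapsto f(x,u(x')t)$ is within $\epsilon/2$ in $L^2$ of its conditional expectation $\varphi$ on $P \times Q$. Then $|\varphi| \leq 1$ and $\int \varphi(x',t)\,dm(t) = 0$. Put
\[
f_\gamma(x',\omega) \ = \ \varphi(x',\tau_\gamma(x',\omega)).
\]
This function is finite-valued, and $\|f_\gamma - f \circ \Theta_\gamma\|_2 < \epsilon/2$ for every $\gamma$.

\subsection{Estimating correlations}

\begin{lem} \label{lem: SmallEntropy}
For every $\delta>0$ there is an $(F,\eta/2)$-centering $\gamma$ with $h(f_\gamma) < \delta$.
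\end{lem}
\begin{proof}
Since $X$ and $X_*$ have zero entropy, $h(P)=0$, and so $h(f_\gamma) \leq h(Q \circ \tau_\gamma)$. Let $\gamma$ be a $(D,\eta')$-centering, where $D \supseteq F$ and $\eta' \leq \eta/2$. Outside a set of measure $\eta'$, all entries of $(Q \circ \tau_\gamma)_D$ equal $Q \circ \tau_\gamma$. By \eqref{eq: Infimum},
\[
h(Q \circ \tau_\gamma) \ \leq \ \frac{\log 2 + \log |Q|}{|D|} + \eta' \log |Q|.
\]
Take $D$ large and $\eta'$ small.
\end{proof}

The next proof is a standard information-theoretic bound on selection bias; see for example \cite{RZ}.

\begin{lem} \label{lem: Decorrelate}
Suppose that $\gamma$ takes $K$ values. Let $\psi$ be a finite-valued function from an action $Y'$ to $[-1,1]$, and let $\lambda$ be a joining of $Y$ and $Y'$. Then
\[
\Big| \int f_\gamma(y)\psi(y')\,d\lambda \Big| \ \leq \ \sqrt{2K h(\psi)}.
\]
\end{lem}
\begin{proof}
Fix a finite set $D$. For $w \in [-1,1]^D$, let $L_w(y) = \sum_{g \in D} w_g f_\gamma(S^g y)$. Condition on $x'$. By \eqref{eq: Tau}, each term depends on a single coordinate of $\omega$, and each coordinate is used by at most $K$ terms. Each term has mean zero and is bounded by $1$. Grouping the terms by coordinate writes $L_w$ as a sum of independent centered variables, bounded by integers $n_i \leq K$ with $\sum n_i = |D|$. Hoeffding's lemma gives
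\[
\int \exp(aL_w)\,d\nu \ \leq \ \exp(a^2K|D|/2) \qquad \text{for all real } a.
\]
Let $q$ be the distribution of $\psi_D$. Then
\[
\int q(\psi_D(y')) \exp\big(aL_{\psi_D(y')}(y)\big)\,d\lambda \ \leq \ \sum_w q(w) \int \exp(aL_w)\,d\nu \ \leq \ \exp(a^2K|D|/2).
\]
Put $r = \int f_\gamma\psi\,d\lambda$. Invariance of $\lambda$ gives $\int L_{\psi_D(y')}(y)\,d\lambda = r|D|$, so Jensen's inequality yields $ar|D| - H(\psi_D) \leq a^2K|D|/2$. Take $a = r/K$ and apply \eqref{eq: Infimum} to get $r^2 \leq 2Kh(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Disjoint}(a)]
Choose $M$ with $\sqrt{2/M} < \epsilon/2$. Using Lemma \ref{lem: SmallEntropy}, choose $(F,\eta/2)$-centerings $\gamma_1, \dots, \gamma_M$ one after another so that
\[
h(f_{\gamma_j}) \ \leq \ \frac{1}{2K_iM^2} \qquad \text{for all } i<j,
\]
where $K_i$ is the number of values of $\gamma_i$. If $W_i$ and $W_j$ are Markov intertwiners, then so is $W_j^*W_i$. Hence $\ip{W_if_{\gamma_i}}{W_jf_{\gamma_j}}$ is the correlation of $f_{\gamma_i}$ and $f_{\gamma_j}$ in a self-joining of $Y$. For $i \neq j$, Lemma \ref{lem: Decorrelate} bounds its absolute value by $1/M$. By Lemma \ref{lem: Bessel}, some $j$ has $c(Y,f_{\gamma_j},\zeta) < \epsilon/2$, and therefore $c(Y, f \circ \Theta_{\gamma_j},\zeta) < \epsilon$. Proposition \ref{prop: Criterion} finishes the proof.
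\end{proof}

\section{Proof of Theorem \ref{thm: Disjoint} for groups acting on trees} \label{sec: Trees}

\subsection{Setup}
Let $G \in \sC$, acting on a tree $\cT$. By passing to the subtree spanned by an orbit, we may assume that $\cT$ is countable. We first find a segment with a small cancellation property.

\begin{lem} \label{lem: Overlaps}
There are a vertex $o$ and elements $w \in G$ for which the length $\ell$ of $\sigma = [o,wo]$ is an arbitrarily large multiple of $8$, and $\sigma \cap g\sigma$ has length less than $\ell/4$ for every $g \neq e$.
\end{lem}
\begin{proof}
Let $a,b$ be hyperbolic elements as in the definition of $\sC$, with the axis of $a$ containing a segment whose pointwise stabilizer is trivial. If the two axes are disjoint, replace $b$ by $ab$, whose axis meets that of $a$ in a nonempty bounded segment \cite{CM}. After inverting $b$ if necessary, $a$ and $b$ translate in the same direction along the intersection of their axes. Let $o$ be the last vertex of the intersection. Then $[o,ao]$ and $[o,bo]$ begin with different edges, and neither edge begins $[o,a^{-1}o]$ or $[o,b^{-1}o]$. So the path from $o$ traced out by any positive word in $a$ and $b$ is a geodesic.

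Replace $a$ and $b$ by positive powers so that both have translation length $L/2$ and $[o,ao]$ has trivial pointwise stabilizer. Call the words $aa$ and $ba$ {\bf blocks}. Let $w$ be a product of $n$ independent uniformly random blocks, where $n \geq 16$ is a multiple of $8$. Then $\ell = nL$. List the vertices of $\sigma$ as $\sigma(0),\dots,\sigma(\ell)$. Every subsegment of length $2L$ contains a whole block, and so has trivial pointwise stabilizer.

Suppose that $g \neq e$ and that $\sigma \cap g\sigma$ has length at least $\ell/4$. Then $g\sigma(i) = \sigma(\iota(i))$ on an interval of length $\ell/4$, where $\iota$ is a translation or reflection of $\Z$. Since $\ell/4 \geq 2L$, the map $\iota$ is not the identity. Pass to one half of the interval and, if necessary, replace $g$ and $\iota$ by their inverses. This gives an integer $i_0$ such that
\begin{equation} \label{eq: Match}
g\sigma(i) \ = \ \sigma(\iota(i)) \qquad \text{for } i_0 \leq i \leq i_0+\ell/8,
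\end{equation}
with $\iota(i_0) \leq i_0$ and $\iota(i)<i$ for $i>i_0$.

There are at most $2(\ell+1)^2$ choices of $(i_0,\iota)$. Fix one, and condition on the blocks that begin before position $i_0+2L$. At most one $g$ satisfies \eqref{eq: Match} for $i_0 \leq i \leq i_0+2L$. By induction on $i$, this $g$ determines $\sigma(i) = g^{-1}\sigma(\iota(i))$ for all $i \leq i_0+\ell/8$. Hence it determines the $n/8-2$ blocks that begin in $[i_0+2L, i_0+\ell/8)$. So the probability that $w$ fails is at most $2(nL+1)^2\,2^{2-n/8}$, which is less than $1$ for large $n$.
\end{proof}

\subsection{Construction of the models}
Fix $w$, $\sigma$ and $\ell$ as in Lemma \ref{lem: Overlaps}, and put $s = w^{-1}$. Then $g^{-1}\sigma$ joins $g^{-1}o$ to $(sg)^{-1}o$. Given a set $\omega$ of edges of $\cT$, called {\bf cut edges}, define an equivalence relation and a subset of $G$ by
\begin{align*}
g \sim_\omega g' \quad &\iff \quad \text{no cut edge separates } g^{-1}o \text{ from } g'^{-1}o, \\
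g \in A_\omega \quad &\iff \quad \text{the first and last quarters of } g^{-1}\sigma \text{ both contain a cut edge}.
\end{align*}

\begin{lem} \label{lem: Forest}
Form the multigraph whose vertices are the $\sim_\omega$-classes, with one edge from the class of $g$ to the class of $sg$ for each $g \in A_\omega$. This multigraph is a forest.
\end{lem}
\begin{proof}
Suppose that a nonempty finite set $K \subseteq A_\omega$ indexes the edges of a cycle, possibly of length one or two. The segments $g^{-1}\sigma$ with $g \in K$, together with paths containing no cut edges, form a closed walk in $\cT$. So every cut edge lies in an even number of these segments.

Among all their endpoints, let $v$ be one farthest from $o$, say an endpoint of $g^{-1}\sigma$, and let $R = d(o,v)$. Each of the segments has length $\ell$ and both endpoints within distance $R$ of $o$. So its point nearest to $o$ is at distance at most $R - \ell/2$ from $o$. In particular, $g^{-1}\sigma$ contains the final part of $[o,v]$ of length $\ell/2$. Since $g \in A_\omega$, there is a cut edge in the final part of $[o,v]$ of length $\ell/4$.

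This edge also lies in $g'^{-1}\sigma$ for some other $g' \in K$. That segment contains the geodesic from the cut edge to its own point nearest to $o$. So it contains all points of $[o,v]$ whose distance from $o$ is between $R-\ell/2$ and $R-\ell/4$. Thus $g^{-1}\sigma$ and $g'^{-1}\sigma$ overlap in length at least $\ell/4$, contradicting Lemma \ref{lem: Overlaps}.
\end{proof}

\begin{prop} \label{prop: Prescribe}
For every finite $F \subseteq G$ and $\eta>0$ there is an $s \in G$ with the following property. For every $\alpha \in \Co(X)$ and every $v \in \cG(X)$, there is an $(F,\eta)$-model of $\alpha$ in which
\[
\nu\{ y : \theta(S^s y) \neq v(p(y))\theta(y) \} \ \leq \ \eta.
\]
\end{prop}
\begin{proof}
Let $\Omega$ be the space of sets of edges of $\cT$, with each edge cut independently with probability $q>0$. The group $G$ acts on $\Omega$ preserving the measure. Choose $q$ so that $e \sim_\omega g$ with probability at least $1-\eta$ for each $g \in F$. Then choose $w$ so that $2(1-q)^{\ell/4} \leq \eta$. This makes $e \in A_\omega$ with probability at least $1-\eta$.

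Given $(x,\omega)$, join the elements of $G$ by two kinds of labeled {\bf links}.
\begin{itemize}
\item If $g \sim_\omega g'$, there is a link from $g$ to $g'$ with label $\alpha_{g'g^{-1}}(T^gx)$.
\item If $g \in A_\omega$, there is a link from $g$ to $sg$ with label $v(T^gx)$.
\end{itemize}
A link traversed backwards carries the inverse label. The labels along any closed walk compose to the identity. For a walk inside one class this is the cocycle identity. By Lemma \ref{lem: Forest}, any other closed walk somewhere traverses a link of the second kind, stays inside one class, and then traverses the same link in the opposite direction. That part can be deleted, and we conclude by induction.

Consequently there is a unique probability measure $\nu_{x,\omega}$ on $I^G$ under which each coordinate $t_g$ is uniform, the coordinates at the two ends of each link are related by its label, and distinct connected components are independent. To construct it, enumerate $G$, give independent uniform values to the first elements of the components, and propagate them along the links. This also shows that $\nu_{x,\omega}$ is measurable in $(x,\omega)$.

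For $g_0 \in G$, the map $g \mapsto gg_0$ takes the labeled links of $(T^{g_0}x, g_0\omega)$ to those of $(x,\omega)$. By uniqueness, the measure $\nu$ on $Y = X \times \Omega \times I^G$ with conditional measures $\nu_{x,\omega}$ is invariant under
\[
S^{g_0}(x,\omega,(t_g)_g) \ = \ (T^{g_0}x, g_0\omega, (t_{gg_0})_g).
\]
Let $\Theta(x,\omega,t) = (x,t_e)$. This is a model, and $\theta \circ S^g = t_g$. We have $t_g = \alpha_g(x)t_e$ when $e \sim_\omega g$, and $t_s = v(x)t_e$ when $e \in A_\omega$.
\end{proof}

\subsection{Approximate eigenfunctions}

\begin{proof}[Proof of Theorem \ref{thm: Disjoint}(b)]
We apply Proposition \ref{prop: Criterion} in setting (S). Let $\mathcal{F}$ consist of the functions $f(x,t) = \chi(x)\exp(2\pi i kt)$ with $|\chi|=1$ and $k \in \Z \setminus \{0\}$. These span a dense subspace of $\cH_0$. Fix $f$, $\zeta$, $\alpha$, $F$, $\eta$ and $\epsilon$. Choose $M \geq 2$ with $\sqrt{2/M}<\epsilon$, decrease $\eta$ so that $\eta \leq M^{-4}$, and take $s$ from Proposition \ref{prop: Prescribe}.

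Let $z_1,\dots,z_M$ be the $M$th roots of unity. Choose measurable real functions $r_j$ with $\exp(2\pi i k r_j(x)) = z_j\chi(x)/\chi(T^sx)$, and let $v_j(x)$ be the rotation of $I$ by $r_j(x)$ modulo $1$. Then $f(T^sx, v_j(x)t) = z_jf(x,t)$. Proposition \ref{prop: Prescribe} gives $(F,\eta)$-models $(Y_j,S_j,\Theta_j)$ of $\alpha$ in which $f_j = f \circ \Theta_j$ satisfies
\[
\| f_j \circ S_j^s - z_jf_j \|_2 \ \leq \ 2\sqrt{\eta}.
\]
If $W_j$ is admissible and $\xi_j = W_jf_j$, then $\|\rho(s^{-1})\xi_j - z_j\xi_j\| \leq 2\sqrt{\eta}$. Since $\rho(s^{-1})$ is unitary,
\[
|z_j - z_{j'}| \cdot |\ip{\xi_j}{\xi_{j'}}| \ \leq \ 4\sqrt{\eta}.
\]
For $j \neq j'$ we have $|z_j-z_{j'}| \geq 4/M$, so $|\ip{\xi_j}{\xi_{j'}}| \leq 1/M$. By Lemma \ref{lem: Bessel}, one of the models has $c(Y_j, f \circ \Theta_j, \zeta)<\epsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm: Positive}} \label{sec: Positive}

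We use the following result of Bowen.

\begin{thm}[\cite{Bow}] \label{thm: Bowen}
Every free ergodic action of a countable non-amenable group is a factor of a free ergodic action with zero Rokhlin entropy.
\end{thm}

Let $G$ be non-amenable and let $X$ be free, ergodic and dominant. For $E \subseteq X \times I$ and $\epsilon>0$, let $\mathcal{U}(E,\epsilon)$ be the set of $\alpha$ for which there are a finite partition $P$ of $X \times I$ and a finite set $D \subseteq G$ such that $H(P)<\epsilon$ and $E$ differs in measure by less than $\epsilon$ from a union of cells of $\bigvee_{g \in D} (T_\alpha^g)^{-1}P$. This set is open.

\begin{lem}
Each $\mathcal{U}(E,\epsilon)$ is dense.
\end{lem}
\begin{proof}
By dominance, it is enough to approximate those $\alpha$ for which $T_\alpha$ is free and ergodic. Let $\Theta : Y \to T_\alpha$ be an extension given by Theorem \ref{thm: Bowen}. It has a countable generating partition of entropy less than $\epsilon$. For a suitable finite coarsening $P$ of it and a finite set $D$, the set $\Theta^{-1}E$ differs by less than $\epsilon$ from a union of cells of $\bigvee_{g \in D}(S^g)^{-1}P$. Apply Lemma \ref{lem: Realize}. Then $\alpha^{(k)} \to \alpha$, and the partition $\Psi_k(P \times I)$ shows that $\alpha^{(k)} \in \mathcal{U}(E,\epsilon)$ for large $k$.
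\end{proof}

Let $(E_j)_{j \geq 1}$ list a countable dense subset of the measure algebra of $X \times I$, with each member repeated infinitely often. Choose $\alpha$ with $T_\alpha \cong T$ that lies in $\mathcal{U}(E_j,\epsilon)$ for all $j$ and all rational $\epsilon>0$. Given a rational $\delta>0$, let $P_j$ witness that $\alpha \in \mathcal{U}(E_j,\delta 2^{-j})$. The partition $\bigvee_j P_j$ has entropy at most $\delta$, so it is countable modulo null sets, and it generates $T_\alpha$. Hence $X$ has zero Rokhlin entropy. This proves Theorem \ref{thm: Positive}.

\section{Proof of Theorem \ref{thm: Kazhdan}} \label{sec: Kazhdan}

\subsection{Setup}
The group $\cG(X)$ acts continuously on $\Co(X)$ by
\[
(u \cdot \alpha)_g(x) \ = \ u(T^gx)\alpha_g(x)u(x)^{-1},
\]
and $T_{u \cdot \alpha} \cong T_\alpha$. The {\bf coboundaries} are the orbit of the trivial cocycle $\one$. For a normal subgroup $N$ of $G$, let $\Co_N(X)$ be the space of cocycles for the restriction of $X$ to $N$.

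\begin{defn}
An action $X$ of $G$ is {\bf $N$-closed} if the coboundaries are dense in $\Co_N(X)$.
\end{defn}

Over an $N$-closed action, property (T) will force a generic cocycle to be a coboundary on $N$. We begin with the existence of such actions, which does not use property (T).

\subsection{Construction of closed actions}
A {\bf task} over $X$ consists of a finite set $F \subseteq N$, a family $\phi \in \cG(X)^F$ and a number $\epsilon>0$. An extension $Y$ of the $G$-action $X$ {\bf solves} the task if some $u \in \cG(Y)$ satisfies
\[
\sum_{n \in F} \dist\big((u \cdot \one)_n, \phi_n\big) \ < \ \epsilon,
\]
where $\phi$ is lifted to $Y$. Any further extension then solves it too.

\begin{lem} \label{lem: Solve}
If some $\beta \in \Co_N(X)$ satisfies $\sum_{n \in F} \dist(\beta_n,\phi_n)<\epsilon$, then some extension of $X$ solves the task. If $X$ is ergodic, the extension can be taken to be ergodic.
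\end{lem}
\begin{proof}
Given $x$, let $\nu_x$ be the measure on $I^G$ under which each $t_g$ is uniform, $t_{ng} = \beta_n(T^gx)t_g$ for $n \in N$, and distinct cosets $Ng$ are independent. The shift $(t_g)_g \mapsto (t_{gg_0})_g$ takes $\nu_x$ to $\nu_{T^{g_0}x}$. So $Y = X \times (I^G)^{\mathbb{N}}$, with conditional measures $\nu_x^{\mathbb{N}}$, is an extension of $X$. Let $\theta_j : Y \to I$ be the coordinate $t_e$ of the $j$th copy of $I^G$. Given $x$, the $\theta_j$ are independent and uniform, and $\theta_j(S^ny) = \beta_n(x)\theta_j(y)$ for $n \in N$.

Divide $I$ into equal intervals $J_1,\dots,J_k$. Let $r_j(y)$ be the rank of $\theta_j(y)$ among $\theta_1(y),\dots,\theta_k(y)$, and let $u_k(y)$ translate each $J_j$ onto $J_{r_j(y)}$. Then $(u_k \cdot \one)_n(y)$ translates $J_{r_j(y)}$ onto $J_{r_j(S^ny)}$. By the Glivenko--Cantelli theorem, $\max_{j \leq k}|r_j/k - \theta_j| \to 0$ almost surely. So for continuous $\psi$ on $I^2$, the law of large numbers gives, almost surely,
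\[
\int \psi\big(t,(u_k \cdot \one)_n(y)t\big)\,dm(t) \ = \ \frac1k \sum_{j \leq k} \psi\big(\theta_j(y),\beta_n(x)\theta_j(y)\big) + o(1) \ \to \ \int \psi(t,\beta_n(x)t)\,dm(t).
\]
This means that $(u_k \cdot \one)_n(y) \to \beta_n(x)$ in $\aut(I,m)$. Hence $Y$ solves the task. If $X$ is ergodic, then almost every ergodic component of $Y$ is an extension of $X$, and by averaging one of them solves the task.
\end{proof}

\begin{lem} \label{lem: ClosedExists}
Every ergodic action of $G$ has an ergodic $N$-closed extension.
\end{lem}
\begin{proof}
We build a tower of ergodic extensions $X^{(0)} \leftarrow X^{(1)} \leftarrow \cdots$, starting from the given action. Once $X^{(i)}$ is built, fix a countable dense subset of $\cG(X^{(i)})$, and consider the countably many tasks with each $\phi_n$ in this subset and $\epsilon$ rational. Arrange that each of them is treated at some step $j \geq i$. At that step, let $X^{(j+1)}$ be an ergodic extension of $X^{(j)}$ that solves the task if there is one, and let $X^{(j+1)} = X^{(j)}$ otherwise.

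The inverse limit $X^{(\infty)}$ is ergodic. Given $\beta \in \Co_N(X^{(\infty)})$, a finite set $F \subseteq N$ and a rational $\epsilon>0$, one of our tasks $(F,\phi,\epsilon)$ has $\sum_{n \in F}\dist(\beta_n,\phi_n)<\epsilon$. By Lemma \ref{lem: Solve}, it is solved by an ergodic extension of $X^{(\infty)}$, which is also an extension of every $X^{(j)}$. So the task was solved when it was treated, and $X^{(\infty)}$ solves it. Thus some coboundary is within $2\epsilon$ of $\beta$ on $F$.
\end{proof}

\begin{lem} \label{lem: DominantClosed}
Every dominant action of $G$ is $G$-closed.
\end{lem}
\begin{proof}
Take $N=G$. Consider the tasks with rational $\epsilon$ and with each $\phi_g$ in a fixed countable dense subset of $\cG(X \times I)$. For each task, the set $\mathcal{U}$ of $\alpha$ such that $T_\alpha$ itself solves it is open, so its boundary is nowhere dense. Choose $\alpha$ outside all of these boundaries with $T_\alpha \cong T$.

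Given $\beta \in \Co(T_\alpha)$, a finite set $F$ and a rational $\epsilon>0$, choose one of these tasks with $\sum_{g \in F}\dist(\beta_g,\phi_g)<\epsilon$. By Lemma \ref{lem: Solve}, some extension $\Theta : Y \to T_\alpha$ solves it by means of some $u \in \cG(Y)$. Apply Lemma \ref{lem: Realize}. Then $\alpha^{(k)} \to \alpha$ and $\phi_g \circ \Psi_k \to \phi_g \circ \Theta$ in measure. So $u \circ \Psi_k^{-1}$ shows that $\alpha^{(k)} \in \mathcal{U}$ for large $k$. Therefore $\alpha$ is in the closure of $\mathcal{U}$, and hence in $\mathcal{U}$. Thus some coboundary over $T_\alpha$ is within $2\epsilon$ of $\beta$ on $F$.
\end{proof}

\begin{lem} \label{lem: Lift}
If $X$ is $N$-closed, $\bar{G}$ is amenable and $\bar{X}$ is free, then $X$ is $G$-closed.
\end{lem}
\begin{proof}
Fix $\alpha \in \Co(X)$, a finite set $F \subseteq G$ and $\eta>0$. Apply Lemma \ref{lem: Centering} to $\bar{X}$ and lift the values of the centering to $G$. This gives a map $\gamma : X \to G$ with finite range such that, outside a set of measure $\eta$,
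\[
n \ := \ \gamma(T^gx)\,g\,\gamma(x)^{-1} \ \in \ N \qquad \text{for all } g \in F.
\]
Put $r(x) = T^{\gamma(x)}x$. For such $x$ and $g$, we have $r(T^gx) = T^nr(x)$ and
\[
\alpha_{\gamma(T^gx)}(T^gx)\,\alpha_g(x) \ = \ \alpha_n(r(x))\,\alpha_{\gamma(x)}(x).
\]
Choose $u_k \in \cG(X)$ so that $(u_k \cdot \one)_{n'} \to \alpha_{n'}$ almost everywhere for each $n' \in N$, and set $v_k(x) = \alpha_{\gamma(x)}(x)^{-1}u_k(r(x))$. Then, almost everywhere outside the exceptional set,
\[
(v_k \cdot \one)_g(x) \ = \ \alpha_{\gamma(T^gx)}(T^gx)^{-1}\,(u_k \cdot \one)_n(r(x))\,\alpha_{\gamma(x)}(x) \ \to \ \alpha_g(x).
\]
So $\limsup_k \dist((v_k \cdot \one)_g,\alpha_g) \leq \eta$ for all $g \in F$.
\end{proof}

\subsection{Passing to the quotient group}
From now on, $N$ has property (T).

\begin{lem} \label{lem: GDelta}
For any action $X$, the coboundaries form a $G_\delta$ subset of $\Co_N(X)$.
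\end{lem}
\begin{proof}
For $\beta \in \Co_N(X)$, let $\Pi_\beta$ be the projection of $L^2(X \times I)$ onto the $T_\beta$-invariant functions. By property (T), there is a finitely supported probability measure on $N$ whose convolution powers converge in operator norm to the projection onto the invariant vectors, uniformly over all unitary representations \cite{BHV}. So $\beta \mapsto \Pi_\beta\xi$ is continuous for each $\xi$.

Consider the condition that the products $\chi\,\Pi_\beta\xi$, with $\chi \in L^\infty(X)$ and $\xi \in L^2(X \times I)$, span a dense subspace. Approximating a given function to a given accuracy by a finite sum of such products is an open condition on $\beta$. So the condition defines a $G_\delta$ set, and this set contains the coboundaries.

Conversely, suppose that $\beta$ satisfies the condition, and let $\bar{Y}$ be the space of ergodic components of $T_\beta$. Then $X$ and $\bar{Y}$ together generate $X \times I$. They are conditionally independent given $\bar{X}$, because $\Pi_\beta$ maps $L^2(X)$ into $L^2(\bar{X})$. So $X \times I$ is the relatively independent product of $X$ and $\bar{Y}$ over $\bar{X}$. It follows that $\bar{Y} \to \bar{X}$ has non-atomic fibers, and Rokhlin's theorem identifies $\bar{Y}$ with $\bar{X} \times I$. The second coordinate gives a $T_\beta$-invariant function $\theta$ such that $(x,t) \mapsto (x,\theta(x,t))$ is an automorphism of $X \times I$. Write $\theta(x,t) = u(x)t$ with $u \in \cG(X)$. The invariance of $\theta$ says that $u \cdot \beta = \one$.
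\end{proof}

If $\alpha \in \Co(X)$ is trivial on $N$, then the cocycle identity and the normality of $N$ show that $\alpha_g(x)$ depends only on the images of $g$ in $\bar{G}$ and $x$ in $\bar{X}$. So we can identify $\Co(\bar{X})$, the space of cocycles for $\bar{G}$, with the closed subset of $\Co(X)$ consisting of the cocycles that are trivial on $N$. For such $\alpha$ we continue to write $T_\alpha$ for the action on $X \times I$, and we write $\bar{T}_\alpha$ for the action on $\bar{X} \times I$.

\begin{prop} \label{prop: Transfer}
A $G$-closed action $X$ is dominant if and only if $T_\alpha \cong T$ for a generic $\alpha \in \Co(\bar{X})$.
\end{prop}
\begin{proof}
Let $\mathcal{K}$ be the set of $\alpha \in \Co(X)$ whose restriction to $N$ is a coboundary. It is $G_\delta$ by Lemma \ref{lem: GDelta}, and dense because $X$ is $G$-closed. The map
\[
\Phi : \cG(X) \times \Co(\bar{X}) \to \mathcal{K}, \qquad \Phi(u,\alpha) = u \cdot \alpha,
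\]
is continuous and onto. We claim that it is open. Effros's theorem \cite{Eff} says that when a Polish group acts continuously on a Polish space, the orbit map onto any $G_\delta$ orbit is open. By Lemma \ref{lem: GDelta}, this applies to the orbit of $\one$ in $\Co_N(X)$. So if $\alpha_k \to u \cdot \alpha$ in $\mathcal{K}$, where $\alpha \in \Co(\bar{X})$, then there are $u_k \to u$ such that $u_k \cdot \one$ agrees with $\alpha_k$ on $N$. The cocycles $u_k^{-1} \cdot \alpha_k$ lie in $\Co(\bar{X})$ and converge to $\alpha$. This proves the claim.

The set $\mathcal{D} = \{\alpha \in \Co(X) : T_\alpha \cong T\}$ is analytic, so it has the Baire property, and $\Phi^{-1}(\mathcal{D}) = \cG(X) \times (\mathcal{D} \cap \Co(\bar{X}))$. Under a continuous open surjection of Polish spaces, a set with the Baire property is comeager if and only if its preimage is comeager. Apply this to $\Phi$ and to the projection onto $\Co(\bar{X})$.
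\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Kazhdan}(i)]
Let $X$ be dominant. By Lemma \ref{lem: DominantClosed} and Proposition \ref{prop: Transfer}, $T_\alpha \cong T$ for a generic $\alpha \in \Co(\bar{X})$. The action on the space of $N$-ergodic components of $T_\alpha$ is $\bar{T}_\alpha$. So $\bar{T}_\alpha$ is isomorphic to $\bar{X}$ for generic $\alpha$.
\end{proof}

\subsection{The dominant action}
We need the relative theorem on which result (1) is based; see the section on amenable groups in \cite{AGTW}.

\begin{thm}[\cite{AGTW}] \label{thm: AGTW}
Let $X_0$ be a free ergodic action of an infinite amenable group, and let $B$ be a nontrivial Bernoulli shift over a finite alphabet. Then a generic extension of $X_0 \times B$ is isomorphic to $X_0 \times B'$ for some Bernoulli shift $B'$, by a map that is the identity on $X_0$.
\end{thm}

One can take $B'=B$. Indeed, by the conditional form of \eqref{eq: Infimum}, the entropy of a finite partition of $I$ relative to $X_0 \times B$ is upper semicontinuous in the cocycle. It vanishes on the coboundaries, which are dense by Lemma \ref{lem: Lift} applied with the trivial subgroup. So a generic extension has zero entropy relative to $X_0 \times B$. The addition formula \cite{WZ} then shows that $B'$ and $B$ have the same entropy, and they are isomorphic by \cite{OW}.

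\begin{proof}[Proof of Theorem \ref{thm: Kazhdan}(ii)]
Let $B$ be the Bernoulli shift of $\bar{G}$ on $\{0,1\}^{\bar{G}}$ with the uniform product measure. It is a weakly mixing action of $G$ on which $N$ acts trivially. By Lemma \ref{lem: ClosedExists}, the product of $B$ with the Bernoulli shift $\{0,1\}^G$ has an ergodic $N$-closed extension $X_1$. Then $X_1$ is free. The $\bar{G}$-action $\bar{X_1}$ is ergodic, and it is free because it has $B$ as a factor. Using a second copy of $B$, put
\[
X \ = \ X_1 \times B.
\]
This action is free and ergodic, and $\bar{X} = \bar{X_1} \times B$.

Next, $X$ is $N$-closed. To see this, take $\beta \in \Co_N(X)$. Since $N$ acts trivially on $B$, the restriction of $\beta$ to $X_1 \times \{b\}$ lies in $\Co_N(X_1)$ for almost every $b$. Given a finite set $F \subseteq N$ and $\epsilon>0$, let $u_b$ be the first member of a fixed dense sequence in $\cG(X_1)$ whose coboundary is within $\epsilon$ of this restriction on $F$. Then $u(x_1,b) = u_b(x_1)$ is measurable, and $u \cdot \one$ is within $\epsilon$ of $\beta$ on $F$. By Lemma \ref{lem: Lift}, $X$ is also $G$-closed.

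By Theorem \ref{thm: AGTW} and the paragraph after it, for generic $\alpha \in \Co(\bar{X})$ there is an isomorphism from $\bar{T}_\alpha$ to $\bar{X_1} \times B$ of the form
\[
(\bar{x_1},b,t) \ \mapsto \ (\bar{x_1}, \Xi(\bar{x_1},b,t)).
\]
Then $(x_1,b,t) \mapsto (x_1,\Xi(\bar{x_1},b,t))$ is an isomorphism from $T_\alpha$ to $X$. By Proposition \ref{prop: Transfer}, $X$ is dominant. Finally, if $N$ is infinite, then $N$ and $G$ are not amenable, so $X$ has zero Rokhlin entropy by Theorem \ref{thm: Positive}.
\end{proof}

\begin{thebibliography}{AGTW}

\bibitem[AGTW]{AGTW} T. Austin, E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{An ergodic system is dominant exactly when it has positive entropy}, Ergodic Theory Dynam. Systems 43 (2023), 3216--3230. arXiv:2112.03800.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

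\bibitem[BO]{BO} I. Belegradek and D. Osin, \emph{Rips construction and Kazhdan property (T)}, Groups Geom. Dyn. 2 (2008), 1--12.

\bibitem[Bow]{Bow} L. Bowen, \emph{Zero entropy is generic}, Entropy 18 (2016), 220. See also Theorem 5.3 of arXiv:1704.06349.

\bibitem[CFW]{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem[CM]{CM} M. Culler and J. Morgan, \emph{Group actions on $\mathbb{R}$-trees}, Proc. London Math. Soc. 55 (1987), 571--604.

\bibitem[dJ]{dJ} A. del Junco, \emph{Disjointness of measure-preserving transformations, minimal self-joinings and category}, in Ergodic theory and dynamical systems I, Progr. Math. 10, Birkh\"auser, 1981, 81--89.

\bibitem[DFR]{DFR} T. Downarowicz, B. Frej and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, Contemp. Math. 669 (2016), 63--75.

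\bibitem[DHZ]{DHZ} T. Downarowicz, D. Huczek and G. Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. 747 (2019), 277--298.

\bibitem[Eff]{Eff} E. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. 81 (1965), 38--55.

\bibitem[FW]{FW} M. Foreman and B. Weiss, \emph{An anti-classification theorem for ergodic measure preserving transformations}, J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem[GTW]{GTW} E. Glasner, J.-P. Thouvenot and B. Weiss, \emph{On some generic classes of ergodic measure preserving transformations}, Trans. Moscow Math. Soc. 82 (2021). arXiv:2009.06901.

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{On the class of systems which are disjoint from every ergodic system}, arXiv:2405.00463.

\bibitem[GST]{GST} I. Goldbring, B. Seward and R. Tucker-Drob, \emph{Existentially closed measure-preserving actions of approximately treeable groups}, arXiv:2507.03195.

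\bibitem[Kec]{Kec} A. Kechris, \emph{Global aspects of ergodic group actions}, American Mathematical Society, 2010.

\bibitem[KLP]{KLP} D. Kerr, H. Li and M. Pichot, \emph{Turbulence, representations, and trace-preserving actions}, Proc. London Math. Soc. 100 (2010), 459--484.

\bibitem[Lot]{Lott} A. Lott, \emph{Zero entropy actions of amenable groups are not dominant}, arXiv:2204.11459.

\bibitem[MO]{MO} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

\bibitem[OW]{OW} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. 48 (1987), 1--141.

\bibitem[RZ]{RZ} D. Russo and J. Zou, \emph{How much does your data exploration overfit? Controlling bias via information usage}, IEEE Trans. Inform. Theory 66 (2020), 302--323.

\bibitem[Ryz]{Ryz} V. V. Ryzhikov, \emph{Generic extensions of ergodic actions}, arXiv:2209.09160.

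\bibitem[STD]{STD} B. Seward and R. Tucker-Drob, \emph{Borel structurability on the 2-shift of countable groups}, Ann. Pure Appl. Logic 167 (2016), 1--21.

\bibitem[WZ]{WZ} T. Ward and Q. Zhang, \emph{The Abramov--Rokhlin entropy addition formula for amenable group actions}, Monatsh. Math. 114 (1992), 317--329.

\end{thebibliography}

\end{document}
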